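\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Capacity and removable singularities for fractional Lane--Emden equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-negative solutions of
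$$(-\Delta)^\gamma u=fu^p\quad\text{in }\R^n\setminus\Sigma,$$
with $\Sigma$ compact, $\gamma\in(0,\frac n2)$ and $p>\frac n{n-2\gamma}$. Ao, Gonz\'alez, Hyder and Wei showed that $\Sigma$ is removable when its Assouad dimension is less than $n-2\gamma p'$. We prove that the removable sets are exactly the null sets of the Bessel capacity $\capacity_{2\gamma,p'}$ if and only if $\sin(\pi\gamma)\geq0$. For the other orders this characterization holds among sets of Assouad dimension less than $n-\frac{2\gamma}{p-1}$. It fails at that value, where there is a non-removable set of Hausdorff dimension zero, even for $f\equiv1$.
\end{abstract}

\section{Introduction and statement of results}

Let $\gamma\in(0,\frac n2)$, $p>\frac{n}{n-2\gamma}$, and let $\Sigma\subset\R^n$ be compact. We are interested in the equation
\begin{equation}\label{eq}
(-\Delta)^\gamma u=fu^p\quad\text{in }\R^n\setminus\Sigma,
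\end{equation}
where $f$ is a fixed measurable function lying between two positive constants. Write $L_\gamma(\R^n)=L^1(\R^n,(1+|x|)^{-n-2\gamma}dx)$. By a solution we mean a non-negative $u\in L_\gamma(\R^n)\cap L^p_{loc}(\R^n\setminus\Sigma)$ such that
\begin{equation}\label{weak}
\int_{\R^n}u(-\Delta)^\gamma\vp\,dx=\int_{\R^n}fu^p\vp\,dx\quad\text{for all }\vp\in C_c^\infty(\R^n\setminus\Sigma).
\end{equation}
A solution \emph{extends} if $u\in L^p_{loc}(\R^n)$ and \eqref{weak} holds for all $\vp\in C_c^\infty(\R^n)$. The set $\Sigma$ is \emph{removable} if every solution extends. Two critical dimensions will appear:
$$\kappa:=n-2\gamma p'>0,\qquad\beta:=n-\frac{2\gamma}{p-1}=\kappa+2\gamma,\qquad\text{where }p'=\frac p{p-1}.$$
When $p=\frac{n+2\gamma}{n-2\gamma}$, equation \eqref{eq} prescribes the fractional curvature of a conformally flat metric \cite{CG}, and these numbers are $\frac{n-2\gamma}2$ and $\frac{n+2\gamma}2$. We denote the Hausdorff, packing and Assouad dimensions by $\dim_H\leq\dim_P\leq\dim_A$.

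The main removability theorem of Ao, Gonz\'alez, Hyder and Wei \cite{AGHW} says that $\Sigma$ is removable if $\dim_A\Sigma<\kappa$. They also allow closed smooth manifolds of dimension $\kappa$. For integer $\gamma$ and the conformal exponent, Du and Yang \cite{DY} used the upper Minkowski dimension instead; see also \cite{JY}. Isolated singularities with $\gamma<1$ are studied in \cite{CQ,DK,LSX}. For differential operators of any order there is the earlier theorem of Baras and Pierre \cite{BP}. When $\gamma$ is an integer it gives the removability of all null sets of the Bessel capacity
$$\capacity(\Sigma)=\capacity_{2\gamma,p'}(\Sigma):=\inf\big\{\|g\|_{L^{p'}}^{p'}:\ g\geq0,\ G*g\geq1\text{ on }\Sigma\big\},$$
where $G$ is the kernel of $(1-\Delta)^{-\gamma}$. All sets of finite $\HH^\kappa$ measure are null sets.

It is natural to expect that this capacity characterizes the removable sets for every $\gamma$. We find the exact range of orders for which this is true.

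\begin{thm}\label{thm-even}
Assume that $\sin(\pi\gamma)\geq0$, that is, $\gamma\in(0,1]\cup[2,3]\cup[4,5]\cup\cdots$. Then $\Sigma$ is removable if and only if $\capacity(\Sigma)=0$.
\end{thm}

The new part is the sufficiency for non-integer $\gamma>2$. For $\gamma<1$ one can instead combine the method of \cite{BP} with the convexity inequality of \cite{CC}. The necessity comes from the known theory of equations with measure data \cite{AP,KV}.

For a general order, a Morrey bound decides whether a given solution extends.

\begin{thm}\label{thm-morrey}
Let $\gamma\in(0,\frac n2)$. If $\capacity(\Sigma)>0$, then $\Sigma$ is not removable. If $\capacity(\Sigma)=0$, then a solution $u$ extends if and only if
\begin{equation}\label{morrey}
\sup_{|x|\leq R,\ 0<r\leq1}r^{-\beta}\int_{B_r(x)}u\,dy<\infty\quad\text{for every }R>0.
\end{equation}
\end{thm}

The next result has hypotheses on $\Sigma$ only.

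\begin{thm}\label{thm-dim}
Let $\gamma\in(0,\frac n2)$.
\begin{itemize}
\item[(i)] If $\Sigma$ is a countable union of sets of Assouad dimension less than $\beta$, then $\Sigma$ is removable if and only if $\capacity(\Sigma)=0$.
\item[(ii)] The set $\Sigma$ is removable if $\dim_P\Sigma<n$ and
\begin{equation}\label{mixed}
\frac{2\gamma}{n-\dim_H\Sigma}+\frac{2\gamma}{(p-1)(n-\dim_P\Sigma)}<1.
\end{equation}
\end{itemize}
\end{thm}

Each part contains the Assouad dimension theorem of \cite{AGHW}. Condition \eqref{mixed} holds if $\dim_P\Sigma<\kappa$, and also if $\dim_H\Sigma=0$ and $\dim_P\Sigma<\beta$.

Outside the range of Theorem \ref{thm-even} there is a second obstruction to removability. It is detected by the packing measure $\mathcal P^\beta$.

\begin{thm}\label{thm-odd}
Assume that $\sin(\pi\gamma)<0$. If $\mathcal P^\beta(\Sigma)>0$, then $\Sigma$ is not removable. If in addition $\capacity(\Sigma)=0$, then \eqref{eq} has a positive solution $u\notin L^p_{loc}(\R^n)$ which is locally bounded outside a compact set $\Sigma'\supset\Sigma$ with $\HH^\kappa(\Sigma'\setminus\Sigma)=0$.
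\end{thm}

\begin{coro}\label{cor}
If $\sin(\pi\gamma)<0$, there is a non-removable compact set with $\dim_H\Sigma=0$ and $\dim_P\Sigma=\dim_A\Sigma=\beta$. Hence the equivalence in Theorem \ref{thm-even} holds for all compact sets if and only if $\sin(\pi\gamma)\geq0$. For the other orders, the bound on the Assouad dimension in Theorem \ref{thm-dim}(i) is sharp, including the strict inequality.
\end{coro}

\begin{rem}
All these statements hold for each given $f$. For $f\equiv1$, the solution in Theorem \ref{thm-odd} is smooth outside $\Sigma'$ by interior regularity, and $\capacity(\Sigma')=0$. So the capacity criterion fails for classical solutions as well. We do not obtain a full description of the removable sets when $\sin(\pi\gamma)<0$: the null sets covered neither by Theorem \ref{thm-dim} nor by Theorem \ref{thm-odd} remain undecided. They all satisfy $\kappa\leq\dim_P\Sigma\leq\beta$.
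\end{rem}

The dichotomy comes from the kernel of $(-\Delta)^\gamma$, which has the sign of $-\sin(\pi\gamma)$ off the diagonal. When the kernel is positive, mass of $u$ concentrated near $\Sigma$ makes $(-\Delta)^\gamma u$ large farther away. This can sustain a function which is not in $L^p$.

The plan is the following. Section \ref{sec-cap} contains an iteration on the level sets of a Bessel potential, which gives Theorem \ref{thm-even}. In Section \ref{sec-dim} we estimate the mass of $u$ near $\Sigma$ and prove Theorems \ref{thm-morrey} and \ref{thm-dim}. Theorem \ref{thm-odd} and Corollary \ref{cor} are proved in Section \ref{sec-non}. Two facts on Riesz potentials are left to the Appendix.

\section{Capacity and distributional solutions}\label{sec-cap}

\subsection{Preliminary facts}

Set $\alpha=2\gamma$, $q=p'$ and $\LL=(-\Delta)^\gamma$. Let $\Gamma(x)=c_{n,\gamma}|x|^{\alpha-n}$ be the fundamental solution and $I\mu=\Gamma*\mu$. For a finite measure $\mu$ we have $I\mu\in L_\gamma(\R^n)$ and $\LL I\mu=\mu$. For $\vp\in C_c^\infty(\R^n)$,
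\begin{equation}\label{kernel}
\LL\vp(x)=\mathfrak c\int_{\R^n}\frac{\vp(y)}{|x-y|^{n+\alpha}}\,dy\quad\text{if }x\notin\supp\vp,
\end{equation}
where $\mathfrak c$ has the sign of $-\sin(\pi\gamma)$. Indeed, $\mathfrak c=0$ for integer $\gamma$, $\mathfrak c<0$ for $\gamma\in(0,1)$, and each further factor $-\Delta$ reverses the sign because $\Delta|x|^{-s}>0$ for $s>n$.

Let $\|\cdot\|_{\alpha,q}$ be the Bessel potential norm, $\|G*g\|_{\alpha,q}=\|g\|_q$. We use the standard bounds
$$\|\LL\vp\|_q\leq C\|\vp\|_{\alpha,q},\qquad\|\chi\vp\|_{\alpha,q}\leq C\|\chi\|_{C^n}\|\vp\|_{\alpha,q},$$
as well as $0<G\leq\Gamma$ and $|\nabla\log G(x)|\leq C(1+|x|^{-1})$. We also need three results from \cite{AH}.

\begin{itemize}
\item[(C1)] The capacity is countably subadditive, its null sets are Lebesgue null, and it vanishes on sets of finite $\HH^\kappa$ measure \cite[Sections 2.3 and 5.1]{AH}. If $E$ is a compact null set, there are $0\leq g\in C_c^\infty(\R^n)$ with $G*g>1$ on $E$ and $\|g\|_q$ arbitrarily small.
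\item[(C2)] If $T$ is smooth and $|t^{i-1}T^{(i)}(t)|\leq A$ for $t>0$ and $0\leq i\leq n$, then $\|T(G*g)\|_{\alpha,q}\leq CA\|g\|_q$ for all $g\geq0$ \cite[Theorem 3.3.3]{AH}.
\item[(C3)] Since $\alpha q<n$, a compact set of positive capacity carries a finite measure $\mu\neq0$ such that $I((I\mu)^{p-1})$ is bounded \cite[Sections 2.5, 2.6 and 5.1]{AH}.
\end{itemize}

For null sets, the only issue is the integrability of $u^p$.

\begin{lem}\label{lem-ext}
Let $E$ be compact with $\capacity(E)=0$, let $\Omega$ be open, $u\in L_\gamma(\R^n)\cap L^p_{loc}(\Omega)$ and $F\in L^1_{loc}(\Omega)$. If $\LL u\geq F$ as distributions in $\Omega\setminus E$, then $\LL u\geq F$ in $\Omega$. The same holds for equality.
\end{lem}

\begin{proof}
Take $g_k$ as in (C1) with $\|g_k\|_q\to0$, and a smooth $0\leq T\leq1$ with $T=0$ on $[0,\frac12]$ and $T=1$ on $[1,\infty)$. Then $\eta_k=T(G*g_k)$ equals $1$ near $E$ and tends to $0$ in measure. Given $0\leq\vp\in C_c^\infty(\Omega)$, test with $\vp(1-\eta_k)$. Clearly $\int F\vp\eta_k\to0$. By (C2), $\|\vp\eta_k\|_{\alpha,q}\to0$. Hence $\int u\LL(\vp\eta_k)\to0$, by H\"older's inequality on a compact neighborhood of $\supp\vp$ in $\Omega$ and by \eqref{kernel} outside it.
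\end{proof}

\subsection{Sets of positive capacity}

We recall the construction in \cite{AP,KV}.

\begin{lem}\label{lem-nec}
If $\capacity(\Sigma)>0$, then $\Sigma$ is not removable.
\end{lem}

\begin{proof}
Take $\mu$ from (C3). By Fubini's theorem $I\mu\in L^p(\R^n)$. Integrating the inequality
$$\Gamma(x-y)\Gamma(y-z)\leq C\Gamma(x-z)\big(\Gamma(x-y)+\Gamma(y-z)\big)$$
against $(I\mu(y))^{p-1}dy\,d\mu(z)$ gives $I((I\mu)^p)\leq CI\mu$. For small $\ve>0$, the increasing sequence $u_0=0$, $u_{k+1}=I(fu_k^p)+\ve I\mu$ therefore stays below $2\ve I\mu$. Its limit satisfies $\LL u=fu^p+\ve\mu$ in $\R^n$, so it is a solution which does not extend.
\end{proof}

\subsection{An iteration on level sets}

Our estimates are local. They are stated for a compact set $E$ and a function $u$ such that
\begin{equation}\label{local}
\capacity(E)=0,\quad0\leq u\in L_\gamma(\R^n)\cap L^p_{loc}(B_4\setminus E),\quad\LL u\geq cu^p\ \text{ in }B_4\setminus E,
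\end{equation}
for some $c>0$. Constants may depend on $u$.

\begin{prop}\label{prop-it}
Assume \eqref{local}. Suppose that $\mathfrak c\leq0$, or that
\begin{equation}\label{morrey2}
\int_{B_2\cap B_r(z)}u\,dx\leq Cr^\beta\quad\text{for all }z\in\R^n,\ r>0.
\end{equation}
Then $u\in L^p(B_{1/2})$.
\end{prop}

\begin{proof}
Take $g$ as in (C1) with $\|g\|_q\leq1$, and put $\psi=G*g$. Unless indicated, the constants below do not depend on $g$. For $j\geq0$ let $t_j=1-2^{-j-1}$ and
$$F_j=\{x:\ |x|\leq t_j,\ \psi(x)\leq t_j\},\qquad R_j(x)=\dist(x,F_j),$$
$$S_j=\int_{F_j}u^p\,dx,\qquad A_j=\int_{B_2\setminus F_{j+1}}uR_j^{-\alpha}\,dx.$$
We take $\|g\|_q$ so small that $F_0\neq\emptyset$. All the $F_j$ lie in one compact subset of $B_4\setminus E$, so $\sup_jS_j<\infty$. Set $\Lambda=4^n$.

\emph{Step 1: test functions.} Choose smooth $0\leq H_j\leq1$ with $H_j=1$ on $[0,t_j]$, $H_j=0$ on $[t_{j+1},\infty)$ and $|H_j^{(i)}|\leq C2^{ij}$. The function $\zeta_j=H_j(|x|)H_j(\psi)$ equals $1$ on $F_j$ and is supported in $F_{j+1}$. By (C2) with $T=1-H_j$, we have $\|\LL\zeta_j\|_q\leq C\Lambda^j$. Test \eqref{local} with $\zeta_j$, using H\"older's inequality on $F_{j+2}$ and \eqref{kernel} elsewhere. With $\mathfrak c_+=\max\{\mathfrak c,0\}$, we get
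\begin{equation}\label{Sj}
S_j\leq C\Lambda^jS_{j+2}^{1/p}+C\mathfrak c_+A_{j+1}+C.
\end{equation}

\emph{Step 2: distance between level sets.} Let $M$ be the Hardy--Littlewood maximal operator. We claim that
\begin{equation}\label{Rj}
R_j(x)^{-\alpha}\leq C\Lambda^j(1+Mg(x))\quad\text{for }x\notin F_{j+1}.
\end{equation}
Let $y\in F_j$ satisfy $|x-y|=R_j(x)=:r$, let $\delta=t_{j+1}-t_j$, and let $c_0>0$ be a small constant. If $r\geq c_0\delta$, the claim is clear. Otherwise $|x|<t_{j+1}$, and so $\psi(x)>\psi(y)+\delta$. Put $d=r/(c_0\delta)\geq2r$. For $c_0$ small, the bound on $\nabla\log G$ gives $G(x-z)\leq(1+\frac\delta2)G(y-z)$ whenever $|z-x|\geq d$. We estimate the integral over $B_d(x)$ by the maximal function, as in \cite{He}. Since $\psi(y)\leq1$, this gives
$$\psi(x)\leq\psi(y)+\tfrac\delta2+Cd^\alpha Mg(x).$$
Thus $r^{-\alpha}\leq C\delta^{-1-\alpha}Mg(x)$, which proves \eqref{Rj}. In particular $A_j\leq C_g\Lambda^j$, and by the maximal theorem
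\begin{equation}\label{Rjq}
\int_{B_4\setminus F_{j+1}}R_j^{-\alpha q}\,dx\leq C\Lambda^{jq}.
\end{equation}

\emph{Step 3: the non-local term.} Assume \eqref{morrey2} and let $0<\ve\leq\frac12$. We show that
\begin{equation}\label{Aj}
A_j\leq C\Lambda^jS_{j+2}^{1/p}+\ve^\alpha A_{j+1}+C_\ve\Lambda^{jq}.
\end{equation}
By \eqref{Rjq}, the contribution of $F_{j+2}\setminus F_{j+1}$ to $A_j$ is bounded by the first term. The contribution of the points of $B_2\setminus F_{j+2}$ where $R_{j+1}\leq\ve R_j$ is bounded by the second. Let $D$ be the remaining set. For $x\in D$, the ball $B_{\ve R_j(x)}(x)$ lies in $B_4\setminus F_{j+1}$. Its points $z$ satisfy $R_j(z)\leq2R_j(x)$ and $|x-z|<R_j(z)$. Averaging over this ball and using Fubini's theorem,
$$\int_DuR_j^{-\alpha}dx\leq C_\ve\int_{B_4\setminus F_{j+1}}R_j(z)^{-n-\alpha}\int_{B_2\cap B_{R_j(z)}(z)}u\,dx\,dz\leq C_\ve\int_{B_4\setminus F_{j+1}}R_j^{\beta-n-\alpha}dz.$$
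Since $\beta-n-\alpha=-\alpha q$, \eqref{Aj} follows from \eqref{Rjq}.

\emph{Step 4: summation.} Put $\theta=\frac12\Lambda^{-q}$, $X=\sum\theta^jS_j$ and $Y=\sum\theta^jA_j$. Both sums are finite. H\"older's inequality gives $\sum\theta^j\Lambda^jS_{j+2}^{1/p}\leq CX^{1/p}$, so by \eqref{Sj}
$$X\leq CX^{1/p}+C\mathfrak c_+Y+C.$$
If $\mathfrak c>0$, then \eqref{Aj} with $\ve^\alpha=\theta/2$ yields $Y\leq CX^{1/p}+\frac12Y+C$. In either case $X\leq CX^{1/p}+C$, and hence $S_0\leq C$. Now let $\|g\|_q\to0$. Then $\psi\to0$ in measure, and Fatou's lemma gives $u\in L^p(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-even}]
Here $\mathfrak c\leq0$. If $\capacity(\Sigma)=0$, Proposition \ref{prop-it} applied around each point shows that every solution is in $L^p_{loc}(\R^n)$. It then extends by Lemma \ref{lem-ext}. The converse is Lemma \ref{lem-nec}.
\end{proof}

\section{Conditions on the dimension}\label{sec-dim}

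\subsection{The mass near the singular set}

For $0<r\leq1$ and a finite set $Z\subset B_2$, define
$$\omega(x)=\omega_{Z,r}(x):=\sum_{z\in Z}\omega_0\Big(\frac{x-z}r\Big),\qquad\omega_0(x)=(1+|x|^2)^{-\frac{n+\alpha}2}.$$
The constants in the next two lemmas do not depend on $Z$ or $r$.

\begin{lem}\label{lem-omega}
Let $0<t\leq r$. If $\vp\in C_c^\infty(\R^n)$ and $|D^i\vp|\leq t^{-i}\omega$ for $0\leq i\leq n+2$, then $|\LL\vp|\leq Ct^{-\alpha}\omega$.
\end{lem}

\begin{proof}
Fix $x$ and note that $\omega\leq C\omega(x)$ on $B_{2r}(x)$. With a cutoff at scale $t$, write $\vp=\vp_1+\vp_2$, where $\vp_1$ is supported in $B_{2t}(x)$ and $\vp_2=0$ in $B_t(x)$. By scaling, $|\LL\vp_1(x)|\leq Ct^{-\alpha}\omega(x)$. By \eqref{kernel},
$$|\LL\vp_2(x)|\leq C\int_{|y-x|>t}\frac{\omega(y)}{|x-y|^{n+\alpha}}\,dy.$$
The region $|y-x|<r$ contributes at most $Ct^{-\alpha}\omega(x)$. The rest contributes at most $Cr^{-\alpha}\omega(x)$, because $\omega_0*\omega_0\leq C\omega_0$.
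\end{proof}

Let $\NN_t=\{x:\dist(x,E)<t\}$ and $s=\frac\alpha{p-1}=n-\beta$. The following is a weighted version of the dyadic argument in \cite{AGHW}.

\begin{lem}\label{lem-mass}
Assume \eqref{local} and set $r_k=2^{-k}r$. Then
$$\int_{\R^n}u\omega\,dx\leq C(\#Z)r^\beta+C\bigg[\sum_{k\geq0}\Big(r_k^{-s}\int_{\NN_{r_k}}\omega\,dx\Big)^{1/q}\bigg]^q.$$
\end{lem}

\begin{proof}
Let $m=\int u\omega<\infty$. Fix a cutoff $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. For $t\leq r$, let $\eta_t$ be a cutoff which vanishes near $E$, equals $1$ outside $\NN_t$, and satisfies $|D^i\eta_t|\leq Ct^{-i}$. Testing with $\chi\eta_t\omega$ and using Lemma \ref{lem-omega}, we find
$$\int_{B_3\setminus\NN_t}u^p\omega\,dx\leq Ct^{-\alpha}m.$$
Apply H\"older's inequality on $B_3\setminus\NN_r$ and on each $B_3\cap\NN_{r_k}\setminus\NN_{r_{k+1}}$, and use $u\in L_\gamma(\R^n)$ outside $B_3$. Since $|E|=0$ and $\alpha/p=s/q$,
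$$m\leq C(\#Z)r^{n+\alpha}+Cm^{1/p}\bigg[\big((\#Z)r^{n-s}\big)^{1/q}+\sum_{k\geq0}\Big(r_k^{-s}\int_{\NN_{r_k}}\omega\,dx\Big)^{1/q}\bigg].$$
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-morrey}]
The first statement is Lemma \ref{lem-nec}. Let $\capacity(\Sigma)=0$. If \eqref{morrey} holds, then so does \eqref{morrey2} after any translation, and $u$ extends by Proposition \ref{prop-it} and Lemma \ref{lem-ext}. If $u$ extends, Lemma \ref{lem-mass} with $E=\emptyset$ and $\#Z=1$ gives \eqref{morrey}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dim}}

By Lemma \ref{lem-nec} we may assume $\capacity(\Sigma)=0$ in (i). In (ii) this follows from (C1), because \eqref{mixed} implies $\dim_H\Sigma<\kappa$. In case (ii) we also fix $0<b\leq a$ such that
$$a<n-\dim_H\Sigma,\qquad b<n-\dim_P\Sigma,\qquad\vartheta:=a\Big(1-\frac sb\Big)-\alpha>0.$$
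The set $\Sigma$ is a countable union of compact sets $\Sigma_i$ which have Assouad dimension less than $\beta$ in case (i), and upper Minkowski dimension less than $n-b$ in case (ii); for the latter see \cite[Chapter 5]{Ma}.

Let $u$ be a solution, and let $E^*\subset\Sigma$ be the compact set of points near which $u^p$ is not integrable. By Lemma \ref{lem-ext} the equation holds in $\R^n\setminus E^*$, so we must show that $E^*=\emptyset$. If not, Baire's theorem gives a closed ball centered on $E^*$ whose intersection $E$ with $E^*$ lies in a single $\Sigma_i$. After a translation and a dilation, this ball is $\overline B_4$ and \eqref{local} holds. We reach a contradiction by proving that $u\in L^p(B_{1/2})$.

\emph{Case (i).} Take $\dim_AE<\lambda<\beta$. By the definition of the Assouad dimension, for $t\leq R$ the part of $E$ in a ball of radius $R$ is covered by $C(R/t)^\lambda$ balls of radius $t$. Hence $|\NN_t\cap B_R(z)|\leq CR^\lambda t^{n-\lambda}$. For $Z=\{z\}$ and $t\leq r$, summing over dyadic annuli around $z$ gives
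$$t^{-s}\int_{\NN_t}\omega\,dx\leq Cr^\lambda t^{\beta-\lambda}.$$
By Lemma \ref{lem-mass}, $\int_{B_r(z)}u\leq Cr^\beta$ for $z\in B_2$ and $r\leq1$. This implies \eqref{morrey2}, and Proposition \ref{prop-it} applies.

\emph{Case (ii).} Suppose that $Z$ consists of the centers of at most $r^{a-n}$ distinct dyadic cubes of side $r$. Then $\omega\leq C$ and $\int_{\NN_t}\omega\leq C\min\{r^a,t^b\}$ for $t\leq1$. Split the series in Lemma \ref{lem-mass} at $r_k=r^{a/b}$. Both parts are geometric, since $b>s$. Also $(\#Z)r^\beta\leq r^{a-s}\leq r^{a(1-s/b)}$. Therefore
\begin{equation}\label{massZ}
r^{-\alpha}\int_{\R^n}u\,\omega_{Z,r}\,dx\leq Cr^\vartheta.
\end{equation}

We now use a cutoff with many scales, in the manner of \cite{HP}. Let $k_0$ be large. Since $\HH^{n-a}(E)=0$, there are finitely many dyadic cubes $Q$ meeting $E\cap\overline B_1$ whose open doubles cover this set, and whose sides satisfy $\ell_Q\leq2^{-k_0}$ and $\sum\ell_Q^{n-a}\leq1$. Let $Z_k$ be the set of centers of those with side $2^{-k}$. Choose cutoffs $0\leq\eta_k\leq1$ which vanish within distance $n2^{-k}$ of $Z_k$, equal $1$ beyond distance $2n2^{-k}$, and satisfy $|D^i\eta_k|\leq C2^{ik}$. Fix a cutoff $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Then $\zeta=\chi\prod_k\eta_k$ belongs to $C_c^\infty(B_1\setminus E)$, and
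$$\zeta=\chi-\sum_{k\geq k_0}\vp_k,\qquad\vp_k=\chi(1-\eta_k)\prod_{j<k}\eta_j.$$
Since $\sum_{j\leq k}2^j\leq2^{k+1}$, the Leibniz rule gives $|D^i\vp_k|\leq C2^{ik}\omega_{Z_k,2^{-k}}$. By Lemma \ref{lem-omega} and \eqref{massZ},
$$c\int u^p\zeta\,dx\leq\int u\LL\chi\,dx+C\sum_{k\geq k_0}2^{-k\vartheta}\leq C.$$
As $k_0\to\infty$ we have $\zeta\to\chi$ outside $E$, and Fatou's lemma concludes the proof.\qed

\section{Non-removable sets}\label{sec-non}

In this section $\sin(\pi\gamma)<0$, so that $\mathfrak c>0$. We fix $0\leq\rho\in C_c^\infty(B_1)$ with $\int\rho=1$.

\subsection{The model supersolution}

By \cite{JP} and \cite[Theorems 6.10 and 6.11]{Ma}, a compact set has $\mathcal P^\beta(\Sigma)>0$ if and only if it carries a finite measure $\mu\neq0$ such that, for some constant $A$,
\begin{equation}\label{density}
\liminf_{r\to0}r^{-\beta}\mu(B_r(y))\leq A\quad\text{for $\mu$-a.e. }y.
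\end{equation}

\begin{lem}\label{lem-super}
If $\mathcal P^\beta(\Sigma)>0$, there is a compactly supported $0\leq v_*\in L^1(\R^n)$, $v_*\not\equiv0$, which is smooth outside $\Sigma$ and satisfies
$$cv_*^p\leq\LL v_*\leq C\dist(\cdot,\Sigma)^{-n-\alpha}\quad\text{in }\R^n\setminus\Sigma$$
for some $c>0$. If $\capacity(\Sigma)=0$, then $v_*\notin L^p(\R^n)$.
\end{lem}

\begin{proof}
Let $\rho_j(x)=2^{jn}\rho(2^jx)$. By \eqref{kernel} and scaling, $|\LL\rho_j(x)|\leq C|x|^{-n-\alpha}$ and
$$\LL\rho_j(x)-2^{j\alpha}\rho_j(x)\geq\begin{cases}c'|x|^{-n-\alpha}&\text{if }|x|\geq2^{-j},\\-C'2^{j(n+\alpha)}&\text{if }|x|<2^{-j},\end{cases}$$
with $c'>0$. Fix $\theta\in(\frac12,1)$ such that $c'\theta/(1-\theta)\geq2C'$. We claim that, for any integers $0\leq j_1<j_2<\cdots$,
\begin{equation}\label{lacunary}
\sum_{i\geq1}\theta^i\LL\rho_{j_i}(x)\geq\sum_{i\geq1}\theta^i2^{j_i\alpha}\rho_{j_i}(x)\quad\text{for }x\neq0.
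\end{equation}
Let $l\geq0$ be the number of indices with $2^{-j_i}>|x|$. For $i\leq l$ we have $2^{j_i}\leq2^{i-l}/|x|$. So the difference of the two sides is at least
$$\theta^l|x|^{-n-\alpha}\Big(\frac{c'\theta}{1-\theta}-C'\sum_{i\leq l}(\theta2^{n+\alpha})^{i-l}\Big).$$
This is non-negative because $\theta2^{n+\alpha}\geq2$.

Take $\mu$ as in \eqref{density}. After enlarging $A$, for $\mu$-a.e.\ $y$ there are infinitely many $j\geq0$ with $\mu(B_{2^{1-j}}(y))\leq A2^{-j\beta}$. List them as $j_1(y)<j_2(y)<\cdots$. Put $w_j(y)=\theta^i$ if $j=j_i(y)$, and $w_j(y)=0$ if $j$ is not in the list. Define
$$v_*=\sum_{j\geq0}U_j,\qquad U_j=\rho_j*(w_j\mu).$$
This function is integrable, non-trivial and compactly supported, and the sum is locally finite outside $\Sigma$. The upper bound for $\LL v_*$ follows from that for $\LL\rho_j$. Integrating \eqref{lacunary} with respect to $\mu$ gives $\LL v_*\geq\sum_j2^{j\alpha}U_j$ outside $\Sigma$.

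If $U_j(x)\neq0$, then $B_{2^{-j}}(x)\subset B_{2^{1-j}}(y)$ for some $y$ with $w_j(y)\neq0$. Hence $U_j\leq C2^{j(n-\beta)}=C2^{j\alpha/(p-1)}$. Splitting the following sum at $2^{j\alpha q}=\LL v_*$, we obtain
$$v_*\leq\sum_{j\geq0}\min\big\{C2^{j\alpha/(p-1)},\,2^{-j\alpha}\LL v_*\big\}\leq C(\LL v_*)^{1/p}\quad\text{in }\R^n\setminus\Sigma.$$

Finally, suppose that $\capacity(\Sigma)=0$ and $v_*\in L^p$. By Lemma \ref{lem-ext}, $\LL v_*\geq cv_*^p$ in $\R^n$. Testing with a cutoff $\chi(x/R)$ gives $\int v_*^p\leq CR^{-\alpha}\int v_*$ for all large $R$, a contradiction.
\end{proof}

\subsection{Reducing the defect}

To turn $v_*$ into a solution, we remove the defect $\LL v-fv^p$ in stages, as in convex integration (compare \cite{DS}). Each stage adds small bubbles which absorb a fixed fraction of the defect and concentrate the rest on tiny balls. From now on $\capacity(\Sigma)=0$, and pointwise statements hold almost everywhere. Set
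$$\sigma(x)=(1+|x|)^{\alpha-n},\qquad\XX=\{\phi:\ \|\phi\|_\XX:=\|\phi/\sigma\|_{L^\infty}<\infty\}.$$
Since $p(n-\alpha)>n$, Lemma \ref{lem-riesz} applies to functions bounded by a multiple of $\sigma^p$.

Let $N$ be a finite union of closed dyadic cubes with $\Sigma$ in its interior. We call $v\in L_\gamma(\R^n)$ \emph{$N$-admissible} if the following hold:
\begin{itemize}
\item $v$ and its defect $h=\LL v-fv^p$ are locally bounded functions in $\R^n\setminus\Sigma$;
\item $h\geq0$ and $h$ has bounded support;
\item for some $\delta>0$ we have $v\geq\delta\sigma$ in $\R^n$, $v\leq\sigma/\delta$ in $N^c$, and $h\geq\delta v^p$ in $N$.
\end{itemize}
Such a function remains admissible if $N$ is made smaller.

The linearized operator need not be invertible. We compensate by letting the defect change in $N$, where it is strictly positive. This use of unique continuation is in the spirit of \cite{GSU}.

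\begin{lem}\label{lem-lin}
Let $v$ be $N$-admissible and $a=pfv^{p-1}\one_{N^c}$. There are bounded linear maps $\mathcal S:\XX\to\XX$ and $\mathcal Z:\XX\to L^\infty(N)$ such that $\mathcal S\psi=I(a\mathcal S\psi+\mathcal Z\psi)+\psi$. Here $\mathcal Z\psi$ is extended by zero.
\end{lem}

\begin{proof}
The operator $\mathcal T\phi=I(a\phi)$ is compact on $\XX$ by Lemma \ref{lem-riesz}. Let $\mathcal K=\ker(1-\mathcal T)$. For $0\neq\xi\in\mathcal K$, the functional $\psi\mapsto\int a\xi\psi$ is non-zero, and it vanishes on the range of $1-\mathcal T$ by the symmetry of $I$. Since $1-\mathcal T$ has index zero, its range is the common kernel of these functionals. So, for $z\in L^\infty(N)$, the function $\psi+Iz$ is in the range exactly when
$$\int_Nz\xi\,dx=-\int_{\R^n}a\xi\psi\,dx\quad\text{for all }\xi\in\mathcal K.$$
If $\xi\in\mathcal K$ vanishes on $N$, then both $a\xi$ and $I(a\xi)$ vanish there, and $\xi=0$ by Lemma \ref{lem-ucp}. Thus this finite linear system has a unique solution $z=\mathcal Z\psi$ in $\one_N\mathcal K$. To define $\mathcal S\psi$, apply to $\psi+Iz$ a bounded right inverse of $1-\mathcal T$ on its range.
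\end{proof}

\begin{prop}\label{prop-step}
There are $c_1\in(0,1)$ and $C_1$, depending only on $n,\gamma,p,f$, with the following property. Given an $N$-admissible $v$ with defect $h$, and $\ve>0$, there is an $N$-admissible $v'=v+W'+e'$ with defect $h'$ such that:
\begin{itemize}
\item[(i)] $W'\geq0$ is bounded, $\|W'\|_1\leq\ve$ and $\|e'\|_\XX\leq\ve$;
\item[(ii)] $\int_{N^c}h'\leq(1-c_1)\int_{N^c}h$;
\item[(iii)] $h'$ vanishes outside the union of $N$ and finitely many closed balls, whose radii satisfy $\sum\lambda_i^\kappa\leq C_1\int_{N^c}h$;
\item[(iv)] these balls and $\supp W'$ lie within distance $\ve$ of $\supp h$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\ve$ is small. The function $\bar h=h\one_{N^c}$ is bounded and has bounded support. Consider the dyadic cubes $Q$ of a small side $\ell$ for which $m_Q:=\int_Q\bar h>0$, and let $x_Q$ be their centers. Their interiors do not meet $N$. Below, $o(1)$ refers to $\ell\to0$ with $\ve$ fixed. Let $\tau>0$ be a small number depending only on $n,\gamma,p,f$, and set
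$$\lambda_Q=(m_Q/\tau)^{1/\kappa}=O(\ell^{n/\kappa})=o(\ell).$$

\emph{Step 1: one bubble.} In this step constants depend only on $n,\gamma,p,f$. Let $\tilde f(y)=(f\one_Q)(x_Q+\lambda_Qy)$. The function $I\rho$ is comparable to $\sigma$, and $I(\sigma^p)\leq C\sigma$. So for small $\tau$ the map $V\mapsto I(\tilde fV^p+t\rho)$ is a contraction of $\{0\leq V\leq2\tau I\rho\}\subset\XX$, uniformly in $t\in[0,\tau]$. Its fixed point $V$ depends continuously on $t$, so we can choose $t$ with
$$t+\int\tilde fV^p\,dy=\tau.$$
The integral is at most $C\tau^p$. Hence $t\geq\tau/2$, and $V$ is comparable to $\tau\sigma$. Since $\tilde f\geq\inf f$ on $B_1$, it follows that $t\leq(1-c_1)\tau$ with $c_1=c\tau^{p-1}$.

Rescale by setting
$$V_Q(x)=\lambda_Q^{-\frac\alpha{p-1}}V\Big(\frac{x-x_Q}{\lambda_Q}\Big),\qquad P_Q(x)=t\lambda_Q^{-\alpha q}\rho\Big(\frac{x-x_Q}{\lambda_Q}\Big).$$
Then $V_Q=I(f\one_QV_Q^p+P_Q)$, the source has total mass $m_Q$, and
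\begin{equation}\label{bubble}
\int P_Q\leq(1-c_1)m_Q,\qquad I(V_Q^p)\leq C_2\tau^{p-1}V_Q,\qquad V_Q\leq Cm_Q\Gamma(\cdot-x_Q).
\end{equation}
We take $\tau$ so small that also $C_2C_3\tau^{p-1}\leq1$, where $C_3=p2^p\sup f$.

\emph{Step 2: the sum of the bubbles.} From now on $C$ may depend on $v$ and $N$, but not on $\ve$ or $\ell$. Put
$$W=\sum_QV_Q\one_Q,\qquad P=\sum_QP_Q,\qquad e=\sum_Q\big(V_Q\one_{Q^c}-I(\bar h\one_Q)\big).$$
Then $W+e=\sum V_Q-I\bar h$, so that
\begin{equation}\label{approx}
\LL(W+e)=fW^p+P-\bar h.
\end{equation}
By \eqref{bubble}, $\|W\|_1\leq C\ell^\alpha$. We also claim that $\|e\|_\XX=o(1)$. Fix $x$. If $|x-x_Q|\geq\sqrt\ell$, then both $V_Q(x)$ and $I(\bar h\one_Q)(x)$ equal $(1+o(1))m_Q\Gamma(x-x_Q)$, uniformly; for the former use Lemma \ref{lem-riesz}. These cubes contribute at most $o(1)I\bar h(x)\leq o(1)\sigma(x)$ to $|e(x)|$. Other cubes occur only for $x$ in a fixed bounded set. By \eqref{bubble} we have $V_Q\one_{Q^c}\leq CI(\bar h\one_Q)$, so they contribute at most $C\int_{B_{2\sqrt\ell}}\Gamma=o(1)$. This proves the claim. Using \eqref{bubble} once more,
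\begin{equation}\label{IWp}
C_3I(W^p)\leq\sum_QV_Q\leq W+C\sigma.
\end{equation}

\emph{Step 3: the correction.} We look for $v'=v+W+e+\phi_1+\phi_2$, with $(\phi_1,\phi_2)$ in the closed convex set
$$\mathcal B=\{|\phi_1|\leq\ve\sigma,\ |\phi_2|\leq\ve^2W\}\subset\XX\times\XX.$$
For $\ve$ and $\ell$ small we have $|e|\leq\ve^2\sigma$ and $v'\geq v/2$. With $a$ as in Lemma \ref{lem-lin}, define
$$\mathcal R=f\one_{N^c}\big((v')^p-v^p-W^p\big)-a\phi_1.$$
On $N^c$ the function $v$ is comparable to $\sigma$. At points of $N^c$ where $W\leq\ve^2$, we have $v'=v+\phi_1+O(\ve^2\sigma)$, and Taylor's formula gives $|\mathcal R|\leq C\ve^2\sigma^p$. Where $W>\ve^2$, we have $|v'-W|\leq\ve^2W+C$. So there either $|v'-W|\leq2\ve^2W$ or $W\leq C\ve^{-2}$. Altogether,
$$|\mathcal R|\leq C\ve^2\sigma^p+C_3\ve^2W^p+C_\ve\one_{\{W>\ve^2\}}.$$
The set $\{W>\ve^2\}$ lies in a fixed ball and has measure $o(1)$. By Lemma \ref{lem-riesz} and \eqref{IWp}, for small $\ell$,
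\begin{equation}\label{IR}
|I\mathcal R|\leq\ve^2W+C\ve^2\sigma.
\end{equation}
Now set
$$\tilde\phi_2=\max\{-\ve^2W,\min\{I\mathcal R,\ve^2W\}\},\qquad\psi=I\mathcal R-\tilde\phi_2,\qquad\tilde\phi_1=\mathcal S\psi.$$
By \eqref{IR}, $\|\psi\|_\XX\leq C\ve^2$, so $(\tilde\phi_1,\tilde\phi_2)\in\mathcal B$ when $\ve$ is small. The map $(\phi_1,\phi_2)\mapsto(\tilde\phi_1,\tilde\phi_2)$ is continuous. It is compact by Lemma \ref{lem-riesz}, since $|\mathcal R|\leq C_{\ve,\ell}\sigma^p$. Schauder's theorem gives a fixed point. It satisfies $\phi_1+\phi_2=I(a\phi_1+\mathcal R+z)$, where $z=\mathcal Z\psi$ is supported in $N$ and $|z|\leq C\ve^2$.

\emph{Step 4: the new defect.} Combining the last identity with \eqref{approx}, we find $h'=P$ in $N^c$. In $N$ we have $|v'-v|\leq2\ve\sigma\leq C\ve v$, and therefore
$$h'=h+z-f\big((v')^p-v^p\big)\geq(\delta-C\ve)v^p.$$
So $v'$ is $N$-admissible. Take $W'=W+\phi_2$, $e'=e+\phi_1$ and the balls $\overline B_{\lambda_Q}(x_Q)$. Then (i)--(iv) hold with $C_1=1/\tau$ and with $2\ve$ in place of $\ve$.
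\end{proof}

\subsection{Proofs of Theorem \ref{thm-odd} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
By Lemma \ref{lem-nec} we may assume that $\capacity(\Sigma)=0$. Choose sets $N_1\supset N_2\supset\cdots$ as above with intersection $\Sigma$.

We first need an admissible function. Let $\bar v=t(v_*+I(\sigma^p))$, with $v_*$ from Lemma \ref{lem-super}. Since $I(\sigma^p)$ is comparable to $\sigma$, for small $t>0$ we have $\LL\bar v\geq(1+f)\bar v^p$ outside $\Sigma$. On a small ball of $\XX$ consider the map
$$\phi\mapsto I\big[\one_{\{|x|>R\}}\big(f(\bar v+\phi)^p-\LL\bar v\big)\big].$$
The function in brackets is $O(\sigma^p+|x|^{-n-\alpha})$. By Lemma \ref{lem-riesz} and Schauder's theorem, there is a fixed point $\phi$ when $R$ is large. The defect of $v_0=\bar v+\phi$ vanishes for $|x|>R$ and is at least $\bar v^p/2$ in $B_R$. Thus $v_0$ is $N_1$-admissible, and $v_0\geq\bar v/2$.

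Now apply Proposition \ref{prop-step} repeatedly, with parameters $\ve_k$. This gives functions $v_{k+1}=v_k+W_k+e_k$ with defects $h_{k+1}$. We group the steps in rounds. In round $i$ we use $N=N_i$ until $\int_{N_i^c}h_k\leq2^{-i}$, and then we make one more step. We require $\ve_0\sigma\leq v_0/4$ and $\ve_{k+1}\leq\ve_k/2$, and we take $\ve_{k+1}$ smaller than all the radii produced in step $k$.

The sequence $v_k$ converges in $L_\gamma(\R^n)$ and almost everywhere to a function $u$, and
$$v_0/2\leq v_k\leq u+2\ve_0\sigma.$$
For $\vp\in C_c^\infty(\R^n\setminus\Sigma)$ we have $\int v_k\LL\vp=\int(fv_k^p+h_k)\vp$. Since $h_k\geq0$, Fatou's lemma gives $u\in L^p_{loc}(\R^n\setminus\Sigma)$. Then $\int fv_k^p\vp\to\int fu^p\vp$ by dominated convergence, while $\int h_k\vp\to0$ along the ends of the rounds. So $u$ is a positive solution. As $u\geq tv_*/4$, it is not in $L^p_{loc}(\R^n)$.

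Let $K_k$ be the closed $2\ve_k$-neighborhood of $\Sigma\cup\supp h_k$. By (iii) and (iv), these compact sets decrease and $\supp W_k\subset K_k$. Hence $u$ is locally bounded outside $\Sigma'=\bigcap K_k$. At the end of round $i$, the set $K_k$ is covered by the closed $2\ve_k$-neighborhood of $N_i$ and by balls with radii $3\lambda_j$, where $\sum\lambda_j^\kappa\leq C_12^{-i}$. It follows that every compact subset of $\Sigma'\setminus\Sigma$ is $\HH^\kappa$-null, and so $\HH^\kappa(\Sigma'\setminus\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $J\subset\mathbb N$ let $\nu(k)=\#(J\cap[1,k])$ and
$$\Sigma=\Big\{\sum_{k\in J}2^{-k}x_k:\ x_k\in\{0,1\}^n\Big\}.$$
Take numbers $s_i<1$ decreasing strictly to $\beta/n$. Divide $\mathbb N$ into consecutive intervals $D_1,D_1',D_2,D_2',\dots$. Let $J$ miss every $D_i$, and let it contain those $k\in D_i'$ for which $\lfloor ks_i\rfloor>\lfloor(k-1)s_i\rfloor$. The lengths are chosen inductively. The interval $D_i$ has at least $n/\beta$ elements and is so long that $\nu(k)\leq k/i$ at its right endpoint. The interval $D_i'$ is so long that $n\nu(k)\geq\beta k$ at its right endpoint.

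The set $\Sigma$ is covered by $2^{n\nu(k)}$ closed dyadic cubes of side $2^{-k}$. Hence $\dim_H\Sigma=0$ and $\capacity(\Sigma)=0$. For each $i$, any $l$ consecutive integers contain at most $s_il+C_i$ elements of $J$, because the gaps $D_j$ absorb the rounding errors. So $\dim_A\Sigma\leq ns_i$ for all $i$, and thus $\dim_A\Sigma\leq\beta$.

Let $\mu$ be the measure on $\Sigma$ for which the digits $x_k$ are independent and uniform. Then $\mu(B_{2^{-k}}(y))\leq C2^{-n\nu(k)}$ for all $y$ and $k$, which gives \eqref{density}. Therefore $\mathcal P^\beta(\Sigma)>0$ and $\dim_P\Sigma=\dim_A\Sigma=\beta$. By Theorem \ref{thm-odd}, $\Sigma$ is not removable.
\end{proof}

\section{Appendix: two facts on Riesz potentials}

\begin{lem}\label{lem-riesz}
Let $b>n$ and $\mathcal F=\{F:\ |F|\leq(1+|x|)^{-b}\}$. Then $IF(x)/\Gamma(x)\to\int F$ as $|x|\to\infty$, uniformly in $F\in\mathcal F$. The set $I\mathcal F$ is relatively compact in $\XX$. If $F_k\in\mathcal F$ and $\|F_k\|_1\to0$, then $\|IF_k\|_\XX\to0$.
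\end{lem}

\begin{proof}
The region $|y-x|<|x|/2$ contributes $O(|x|^{\alpha-b})$ to $IF(x)$. Outside it, $\Gamma(x-y)/\Gamma(x)$ is bounded and tends to $1$ locally uniformly in $y$. This gives the first statement. The functions $IF/\sigma$ are thus bounded and equicontinuous on $\R^n\cup\{\infty\}$, and the Arzel\`a--Ascoli theorem gives the second. The third follows by compactness, since $IF_k\to0$ in $L^1_{loc}$.
\end{proof}

The next property goes back to M.~Riesz \cite{Ri}.

\begin{lem}\label{lem-ucp}
Let $\gamma\notin\mathbb N$ and $F\in L^1(\R^n)$. If $F$ and $IF$ both vanish in a ball, then $F=0$.
\end{lem}

\begin{proof}
Let the ball be centered at $0$. Since $\alpha$ is not an even integer, $\Delta^k|x|^{\alpha-n}$ is a non-zero multiple of $|x|^{\alpha-n-2k}$. Thus $\int F(y)|x-y|^{\alpha-n-2k}dy=0$ for $x$ near $0$ and all $k\geq0$. Differentiating in $x$ and using induction on the length of the multi-index $m$, we get
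$$\int_{\R^n}F(y)(x-y)^m|x-y|^{\alpha-n-2k}\,dy=0\quad\text{for }k\geq|m|.$$
Take $x=0$ and $k=|m|$. The image of $F(y)|y|^{\alpha-n}dy$ under $y\mapsto y/|y|^2$ is then a finite measure with compact support and vanishing moments. Hence it is zero.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AH} D. R. Adams, L. I. Hedberg. {\em Function spaces and potential theory.} Grundlehren Math. Wiss. 314, Springer, 1996.

\bibitem{AP} D. R. Adams, M. Pierre. Capacitary strong type estimates in semilinear problems. {\em Ann. Inst. Fourier} 41 (1991), 117--135.

\bibitem{AGHW} W. Ao, M.d.M. Gonz\'alez, A. Hyder, J. Wei. Removability of singularities and superharmonicity for some fractional Laplacian equations. {\em Indiana Univ. Math. J.} 71 (2022). arXiv:2001.11683.

\bibitem{BP} P. Baras, M. Pierre. Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires. {\em Ann. Inst. Fourier} 34 (1984), 185--206.

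\bibitem{CG} S.-Y. A. Chang, M.d.M. Gonz\'alez. Fractional Laplacian in conformal geometry. {\em Adv. Math.} 226 (2011), 1410--1432.

\bibitem{CQ} H. Chen, A. Quaas. Classification of isolated singularities of nonnegative solutions to fractional semi-linear elliptic equations and the existence results. {\em J. Lond. Math. Soc.} 97 (2018), 196--221.

\bibitem{CC} A. C\'ordoba, D. C\'ordoba. A pointwise estimate for fractionary derivatives with applications to partial differential equations. {\em Proc. Natl. Acad. Sci. USA} 100 (2003), 15316--15317.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi. The Euler equations as a differential inclusion. {\em Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DY} X. Du, H. Yang. Local behavior of positive solutions of higher order conformally invariant equations with a singular set. {\em Calc. Var. Partial Differential Equations} 60 (2021). arXiv:2005.11998.

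\bibitem{DK} K. Dunst, T. Klimsiak. Isolated singularities and measure data problems for semilinear equations driven by stable L\'evy operators. Preprint arXiv:2607.27954.

\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. {\em Anal. PDE} 13 (2020), 455--475.

\bibitem{HP} R. Harvey, J. Polking. Removable singularities of solutions of linear partial differential equations. {\em Acta Math.} 125 (1970), 39--56.

\bibitem{He} L. I. Hedberg. On certain convolution inequalities. {\em Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{JY} T. Jin, H. Yang. Local estimates for conformal $Q$-curvature equations. arXiv:2107.04437.

\bibitem{JP} H. Joyce, D. Preiss. On the existence of subsets of finite positive packing measure. {\em Mathematika} 42 (1995), 15--24.

\bibitem{KV} N. J. Kalton, I. E. Verbitsky. Nonlinear equations and weighted norm inequalities. {\em Trans. Amer. Math. Soc.} 351 (1999), 3441--3497.

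\bibitem{LSX} C. Li, Q. Shen, J. Xie. A sharp B\^ocher theorem for the fractional Laplacian. Preprint arXiv:2612.45044.

\bibitem{Ma} P. Mattila. {\em Geometry of sets and measures in Euclidean spaces.} Cambridge University Press, 1995.

\bibitem{Ri} M. Riesz. Int\'egrales de Riemann--Liouville et potentiels. {\em Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\end{thebibliography}
\end{document}
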